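# Gauss operators and the emergence of local gauge symmetries in QFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a local field algebra used to construct charged states obeying a Local Gauss Law, the Gauss operator cannot vanish. Strocchi showed that it generates local gauge symmetries in two cases, those of the temporal gauge and of the Feynman gauge of QED. We prove that it does so whenever it obeys any non-trivial linear equation with constant coefficients. The pointwise form of the transformations follows from locality, without canonical commutation relations. For a semisimple gauge group the condition is also necessary, and it holds exactly when the Gauss operator is annihilated by a product of causal transport operators. Lorentz covariance and the relativistic spectral condition each exclude this possibility. No Lagrangian, vector potential or positivity is assumed.

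## 1 Introduction

Local gauge transformations leave every measurable quantity unchanged, so the reason for their presence in quantum field theory must be sought in the way charged states are described. For global gauge groups such a reason is known: by the work of Doplicher, Haag and Roberts, they encode the superselection structure of localizable states [1]. For local gauge groups Strocchi [2] has proposed an explanation with three ingredients:

**A)** physical states which carry the charges of a compact group, and on which the corresponding currents obey a **Local Gauss Law** (LGL), $J^{a\mu}=\partial_\nu F^{a\,\nu\mu}$;

**B)** a **local field algebra** $\mathcal F$, whose vacuum representation is used to construct these states;

**C)** the **Gauss operator**
$$G^{a\mu}=J^{a\mu}-\partial_\nu F^{a\,\nu\mu}.\tag{1.1}$$

The Gauss operator has zero matrix elements between physical states. It cannot vanish in $\mathcal F$, because by locality the term $\partial_\nu F^{a\,\nu\mu}$ generates no symmetry [3].

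The thesis of [2] is that $G^{a\mu}$ then generates local gauge symmetries of $\mathcal F$. Time independent derivations are obtained there in two cases: $G^{ai}=0$, and, for QED, $G^\mu=\partial^\mu L$. They are identified with the usual gauge transformations by appeal to the canonical fields of the temporal and Feynman gauges.

Bucciotti and Strocchi [4] later studied Lagrangian gauge fixings built from the vector potential and Nakanishi–Lautrup fields. Within that class they argued that a non-abelian residual local group is incompatible with Lorentz covariance, because products of solutions of the wave equation are not solutions. They also singled out the temporal gauge and its variants. Buchholz, Ciolli, Ruzzi and Vasselli [5] traced gauge fields back to the observables for QED with external charges.

These works do not determine which Gauss operators generate local gauge transformations in a general local field algebra. We obtain the following results.

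1. Every Gauss operator obeying a non-trivial linear equation with constant coefficients generates local gauge transformations. They act on each field through finitely many derivatives of c-number gauge functions (Theorem 1). This contains both cases of [2].
2. For a semisimple group such an equation is also necessary, and it can always be reduced to a product of transport equations (Theorem 2). If the Gauss operator has the usual covariant transformation law, only the temporal and light-cone gauges remain (Proposition 1).
3. Under Lorentz covariance, or under the spectral condition, these transformations exist only for abelian groups (Theorem 3). In a deterministic Poincaré covariant theory, non-abelian local gauge symmetries are excluded whatever their generator (Theorem 4).

Formula (2.6) below generalizes the commutators of the Nakanishi–Lautrup field, which are usually derived by canonical quantization [6]. For the Klein–Gordon and wave operators, the conclusion of our Lemma 2 is the theorem of Buchholz, Longo and Rehren that causal commutators of solutions are central [7]; we treat all constant coefficient operators. Commutators linear in the fields were also studied, for relativistic scalar fields, under the name of Lie fields [8, 9]. Lemma 1 combines standard facts on hyperbolic polynomials [10] with the splitting of causal distributions [11].

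## 2 Gauss operators and local gauge symmetries

The aim of this Section is to derive these results from the following properties of $\mathcal F$. We write $V_\pm$ for the closed forward and backward light cones, and $V=V_+\cup V_-$.

i) *Locality.* The fields are operator valued tempered distributions on a vector space $D$ with a non-degenerate hermitian form, which need not be positive. The family of fields is stable under adjoints. As in the reconstruction from Wightman functions [12], a product of $n$ fields smeared with any function in $\mathcal S(\mathbb R^{4n})$ is an operator on $D$. At spacelike separation fields commute or anticommute, and Bose fields commute with all fields.

The algebra $\mathcal F(\mathcal O)$ is generated by the fields smeared with functions in $\mathcal D(\mathcal O)$, and $\mathcal F=\mathcal F(\mathbb R^4)$. An operator is *central* if it commutes with all fields.

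ii) *Gauss operator.* Let $\mathfrak g$ be the Lie algebra of the compact global group, with structure constants $t^{abc}$. The $G^{a\mu}$ are hermitian Bose fields and, for $F\in\mathcal F$,
$$\partial_\mu G^{a\mu}=0,\qquad \delta^aF=\lim_{R\to\infty}i[G^{a0}(f_R\,\alpha),F],\qquad \delta^aG^{b\mu}=t^{abc}G^{c\mu}.\tag{2.1}$$
Here $\delta^a$ are the infinitesimal global transformations, $f_R(\mathbf x)=1$ for $|\mathbf x|\le R$, and $\alpha\in\mathcal D(\mathbb R)$ has integral one.

iii) *Finite order.* For a Bose field $A$ and a field $\phi$, the distributions
$$u(\xi)=\int dy\,g(y)\,\langle\Phi,\,i[A(y+\xi),\phi(y)]\,\Psi\rangle,\qquad \Phi,\Psi\in D,\quad g\in\mathcal S,\tag{2.2}$$
are tempered and supported in $V$. We say that $A$ has finite order if their order near $\xi=0$ has a bound independent of $\Phi,\Psi,g$. We assume this for the $G^{a\mu}$.

Call $h\in\mathcal D(\mathbb R^4)$ a *charge function* if it equals some $\alpha(\xi^0)$ as above on a neighbourhood of $V$. For every charge function,
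$$\delta^a\phi(y)=\int d\xi\,h(\xi)\,i[G^{a0}(y+\xi),\phi(y)].\tag{2.3}$$
In fact, the difference between this time smearing and the one in (2.1) is the $x^0$-derivative of a function with compact support in $x^0$. It drops out by conservation and locality.

For test functions $f=(f^a_\mu)$ of compact support, set $\delta_f=i[G^{a\mu}(f^a_\mu),\,\cdot\,]$. If the observables commute with the Gauss operator, as required in [2], these derivations vanish on them. To be local gauge transformations, they must also act point by point, with c-number parameters.

**Definition.** The Gauss operator *acts pointwise* on $\phi$ if
$$i[G^{a\mu}(x),\phi(y)]=\sum_{r=1}^N K^{a\mu}_r(x-y)\,\phi_r(y),\tag{2.4}$$
with finitely many c-number tempered distributions $K_r^{a\mu}$ and operator valued tempered distributions $\phi_r$.

Then $\delta_f\phi(y)=\sum_r\Lambda_r(y)\phi_r(y)$, where the smooth functions $\Lambda_r$ are determined by $f$. This includes the usual laws for matter fields, potentials and their local composites. Since (2.4) implies the bound in iii), that assumption excludes no pointwise action.

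**Remark 1.** The $\delta^a$ vanish on central elements of $\mathcal F$. Hence, for semisimple $\mathfrak g$, a central multiplet $X^a$ with $\delta^aX^b=t^{abc}X^c$ is zero.

**Remark 2.** The proofs do not use the physical states, so they apply however these are constructed. We do assume that the fields themselves exist. Non-regular representations, in which only their exponentials exist, are outside our setting.

### a) *Linear equations and locality*

Let $\Gamma=\{\eta:\eta_0>|\boldsymbol\eta|\}$. A polynomial $P(z)$ on $\mathbb C^4$ is called *causal* if it has no zeros with $\operatorname{Re}z\in\Gamma\cup(-\Gamma)$. Products and divisors of causal polynomials are causal.

We use the Laplace transform $\tilde u(z)=\int e^{-z_\mu\xi^\mu}u(\xi)\,d\xi$. It maps the tempered distributions supported in $V_\pm$ bijectively onto the functions holomorphic for $\operatorname{Re}z\in\pm\Gamma$ and polynomially bounded in $|z|$ and $1/d(z)$. Here $d(z)$ is the distance of $\operatorname{Re}z$ from the boundary of the cone [13].

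Let $P$ be causal of degree $m$. Factorizing it along a complex line on which its principal part does not vanish gives $|P(z)|\ge c\,d(z)^m$. So $1/P$ is the transform of distributions $E_\pm$ supported in $V_\pm$, with $P(\partial)E_\pm=\delta_0$, the Dirac measure at the origin. We set
$$E_P=E_+-E_-.$$
For the wave operator this is the Pauli–Jordan function.

The causal polynomials of degree one are the multiples of the *transport polynomials*
$$z_0+\mathbf v\cdot\mathbf z-i\omega,\qquad \mathbf v\in\mathbb R^3,\quad |\mathbf v|\le1,\quad \omega\in\mathbb R,\tag{2.5}$$
for which $E_P=e^{i\omega\xi^0}\delta(\boldsymbol\xi-\mathbf v\xi^0)$. In fact, if $n$ is not a multiple of a real vector, $n^\mu z_\mu+c$ has zeros for every value of $\operatorname{Re}z$. For real $n$, causality means $n^\mu\eta_\mu+\operatorname{Re}c\ne0$ on $\pm\Gamma$. By scaling $\eta$, this is equivalent to $\operatorname{Re}c=0$ and $n\in V\setminus\{0\}$.

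**Lemma 1.** *Let $u$ be tempered, supported in $V$, and of order at most $N$ near the origin. Let $P$ be causal.*

1. *The ideal $\{R:R(\partial)u=0\}$ is zero or is generated by a causal polynomial.*
2. *If $P(\partial)u=0$, then $u=Q(\partial)E_P$ with $\deg Q\le N+1+\deg P$.*
3. *$Q(\partial)E_P$ vanishes near the origin if and only if $P$ divides $Q$.*

*Proof.* Let $\chi$ be smooth off the origin and homogeneous of degree zero, equal to 1 near $V_+\setminus\{0\}$ and to 0 near $V_-\setminus\{0\}$. Let $w\in\mathcal D$ equal 1 near the origin, and let $T_Ng$ be the Taylor polynomial of $g$ there. The function $\chi\,(g-wT_Ng)$ is of class $C^N$, so
$$u_+(g)=u\big(\chi\,(g-wT_Ng)\big)$$
defines a tempered distribution of order at most $N+1$ near the origin. Off the origin it equals $\chi u$. Thus $u=u_+-u_-$, with $u_\pm$ supported in $V_\pm$.

Suppose $R(\partial)u=0$ with $R\neq0$. Then $R(\partial)u_+=R(\partial)u_-$ is supported at the origin, so it equals $Q(\partial)\delta_0$ with $\deg Q\le N+1+\deg R$. Therefore $\tilde u_+$ and $\tilde u_-$ are restrictions of the same rational function $Q/R$. Taking $R=P$ proves 2.

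Write this rational function as $Q_u/P_u$ in lowest terms. It is holomorphic in both tubes, so $P_u$ is causal. Every $R$ in the ideal is a multiple of $P_u$. Conversely, $P_u(\partial)u_\pm=Q_u(\partial)\delta_0$ shows that $P_u$ lies in the ideal. This proves 1.

Finally, suppose $Q(\partial)E_P$ vanishes near the origin. There $Q(\partial)E_+=Q(\partial)E_-=Q'(\partial)\delta_0$ for some polynomial $Q'$. Applying $P(\partial)$ gives $Q=PQ'$. The converse is clear. ∎

For a finite set $\mathcal X$ of local Bose fields, let $I(\mathcal X)$ be the ideal of polynomials $R$ such that $R(\partial)A$ is central for all $A\in\mathcal X$. It is the intersection of the annihilators of the distributions (2.2). If it is non-zero, Lemma 1 shows that it is generated by a least common multiple of causal polynomials, which is causal. We call this generator the *characteristic polynomial* of $\mathcal X$.

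### b) *Emergence of local gauge symmetries*

**Theorem 1.** *Suppose that $R(\partial)G^{a\mu}$ is central for some polynomial $R\neq0$ and all $a,\mu$. Let $P$ be the characteristic polynomial of the Gauss operator.*

1. *For every field $\phi$ there are finitely many fields $\phi^{a\mu}_\beta$, local relative to all fields and to each other, such that*
$$i[G^{a\mu}(x),\phi(y)]=\sum_\beta(\partial^\beta E_P)(x-y)\,\phi^{a\mu}_\beta(y).\tag{2.6}$$
*Consequently*
$$\delta_f\phi(y)=\sum_\beta\big((-\partial)^\beta\lambda^a_\mu\big)(y)\,\phi^{a\mu}_\beta(y),\qquad \lambda^a_\mu(y)=\int dx\,f^a_\mu(x)E_P(x-y).\tag{2.7}$$
2. *The functions $\lambda$ so obtained are exactly the smooth solutions of $P(-\partial)\lambda=0$ supported in $B+V$ for some compact set $B$. Each $\delta_f$ is generated by the Gauss operator in an arbitrarily thin time slab, at any time. On any bounded region, $\delta^a$ coincides with some $\delta_f$.*
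3. *Suppose that $G^{a\mu}=P^\mu(\partial)L^a$, where the $L^a$ are Bose fields of finite order and $z_\mu P^\mu(z)\not\equiv0$, and that the global group acts non-trivially. Let $P_L$ be the characteristic polynomial of the $L^a$, suitably normalized. Then*
$$i[L^a(f^a),\phi(y)]=\Lambda^a(y)\,\delta^a\phi(y)+\sum_{\beta\ne0}\big((-\partial)^\beta\Lambda^a\big)(y)\,\phi^a_\beta(y),\tag{2.8}$$
*with a finite sum, local fields $\phi^a_\beta$, and $\Lambda^a(y)=\int dx\,f^a(x)E_{P_L}(x-y)$.*

*Proof.* 1. Fix $\phi$ and a component $A$ of the Gauss operator. By iii) and Lemma 1, all the distributions (2.2) have the form $Q(\partial)E_P$, with $\deg Q$ at most a fixed number $N'$. Choose monomials $z^\beta$ forming a basis, modulo $P$, of the polynomials of degree at most $N'$. If $P$ is not constant, include $\beta=0$.

By Lemma 1.3 the $\partial^\beta E_P$ are linearly independent on every neighbourhood of the origin. So there are test functions $h_\beta$, supported in any given neighbourhood, with $(\partial^\beta E_P)(h_{\beta'})=\delta_{\beta\beta'}$. Define
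$$\phi_\beta(g)=\int dx\,dy\,h_\beta(x-y)\,g(y)\,i[A(x),\phi(y)].$$
Then (2.6) holds on test functions $h(x-y)g(y)$, and by continuity on all test functions.

By linear independence, $\phi_\beta$ does not depend on the choice of the $h_\beta$. Shrinking their supports localizes $\phi_\beta(g)$ in an arbitrarily small neighbourhood of $\operatorname{supp}g$. This gives the locality properties. Smearing (2.6) in $x$ gives (2.7).

2. The functions in (2.7) clearly have the stated properties. Conversely, let $\lambda$ be such a solution. Let $\theta(x^0)$ be smooth, equal to 0 before a given slab and to 1 after it. Then
$$f=-P(-\partial)(\theta\lambda)=-P(-\partial)\big((\theta-1)\lambda\big)$$
has compact support in the slab. Pair the first expression with $E_-(x-y)$ and the second with $E_+(x-y)$. In each case the supports have compact intersection, so we may integrate by parts:
$$\int dx\,f(x)E_P(x-y)=-(\theta-1)\lambda+\theta\lambda=\lambda.$$
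Since $\delta_f$ depends only on $\lambda$, its generator can be placed in any slab. The last assertion follows from (2.1), where the limit is reached at finite $R$.

3. Conservation gives $z_\mu P^\mu=SP_L$ for some polynomial $S$. The proof of part 1 applies to $L^a$ and gives an expansion with coefficients $\phi^a_\beta$. It remains to identify $\phi_0^a$.

Put $K^\mu_\pm=P^\mu(\partial)\partial^\beta E_\pm$, with $E_\pm$ belonging to $P_L$. Then $\partial_\mu K_\pm^\mu=S(\partial)\partial^\beta\delta_0$. With $\theta(\xi^0)=\int_{-\infty}^{\xi^0}\alpha$, we find
$$(K^0_+-K^0_-)(h)=K^\mu_+\big(\partial_\mu(\theta-1)\big)-K^\mu_-(\partial_\mu\theta)=\big(S(\partial)\partial^\beta\delta_0\big)(1)=S(0)\,\delta_{\beta0}.$$
By (2.3), $\delta^a\phi=S(0)\phi^a_0$. The action is non-trivial, so $S(0)\neq0$, and we normalize $P_L$ so that $S(0)=1$. ∎

The two cases of [2] are $P^\mu=(1,0,0,0)$ and $P^\mu=z^\mu$. Already there, (2.8) adds something: the local transformation of every field is its global transformation multiplied by $\Lambda^a(y)$, plus terms containing derivatives of $\Lambda^a$. This holds without any canonical structure.

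### c) *Non-abelian local gauge symmetries*

**Theorem 2.** *For semisimple $\mathfrak g$ the following are equivalent.*

1. *The Gauss operator acts pointwise on every field.*
2. *It acts pointwise on its own components.*
3. *$R(\partial)G^{a\mu}=0$ for some polynomial $R\ne0$ and all $a,\mu$.*
4. *There are finitely many velocities $|\mathbf v_j|\le1$ and real frequencies $\omega_j$ such that*
$$\prod_{j=1}^n\big(\partial_0+\mathbf v_j\cdot\nabla-i\omega_j\big)\,G^{a\mu}=0.\tag{2.9}$$

The proof rests on two lemmas, valid for any $\mathfrak g$. We write $G_i$ for the components of the Gauss operator. Operator valued distributions form a module over $\mathbb C[\partial]$.

**Lemma 2.** *Under the hypothesis of Theorem 1, write*
$$i[G_i(x),G_j(y)]=\sum_\beta(\partial^\beta E_P)(x-y)\,C_{ij\beta}(y).\tag{2.10}$$
*Then the characteristic polynomial of the fields $C_{ij\beta}$ exists and is a product of transport polynomials.*

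*Proof.* Let $\mathcal N$ be the module generated by the $C_{ij\beta}$. Let $q\in\mathbb C^4$ be a common zero of its annihilator. Since $\mathcal N$ is finitely generated, Nakayama's lemma gives a linear functional $\ell\neq0$ on $\mathcal N$ with $\ell(\partial_\mu C)=q_\mu\ell(C)$.

This functional is non-zero on some generator. So for some $i,j$ the polynomial $Q(z)=\sum_\beta\ell(C_{ij\beta})z^\beta$ is not divisible by $P$.

Apply $P(\partial_y)$ to (2.10). The left side vanishes, because $P(\partial)G_j$ is central. By Lemma 1.3 the right side may be read as an element of $(\mathbb C[z]/(P))\otimes\mathcal N$. Applying $\ell$ to it gives
$$P(q-z)\,Q(z)\equiv0\pmod{P(z)}.$$
Hence $P(q-z)$ and $P(z)$ have a common factor. That is, $p'(q-z)=c\,p(z)$ for two irreducible factors $p,p'$ of $P$, of the same degree $m\ge1$.

For given $p,p'$, the homogeneous parts of degree $m$ fix $c$. Those of degree $m-1$ give
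$$q_\mu\frac{\partial p'_m}{\partial z_\mu}(-z)=c\,p_{m-1}(z)-p'_{m-1}(-z).$$
Since $p'_m$ is not constant, this confines $q$ to an affine hyperplane.

There are finitely many pairs $p,p'$. By the Nullstellensatz, $\mathcal N$ is therefore annihilated by a product of first degree polynomials. The characteristic polynomial divides this product and is causal, so its factors have the form (2.5). ∎

**Lemma 3.** *Suppose the Gauss operator acts pointwise on its own components. Then there are a polynomial $R\ne0$ and a closed discrete set $Z$ such that*
$$R(\partial_x+\partial_y)\,[G_i(x),G_j(y)]=0\qquad\text{for }x-y\notin Z.$$

*Proof.* Write $i[G_i(x),G_j(y)]=\sum_rK_{ijr}(x-y)C_r(y)$, and let $\mathcal N$ be the module generated by the $C_r$. Its torsion submodule is finitely generated, so it is annihilated by some $R\neq0$. Then $R\mathcal N$ is finitely generated and torsion free, and so it embeds in a free module $\mathbb C[\partial]^m$. This assigns a degree to its elements, with $\deg(SX)=\deg S+\deg X$.

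Let $W$ be the finite dimensional span of the $R(\partial)C_r$. Consider the $W$-valued distributions
$$\kappa_{ij}(\xi)=\sum_rK_{ijr}(\xi)\,R(\partial)C_r.$$
Antisymmetry of the commutator gives $\kappa_{ij}(\xi)(y)=-\kappa_{ji}(-\xi)(y+\xi)$. After a Fourier transformation in $y$, the pair $(X,Y)=(\kappa_{ij}(\xi),-\kappa_{ji}(-\xi))$ therefore obeys
$$\hat X(p)=e^{ip\xi}\,\hat Y(p).\tag{2.11}$$

Take matrix elements of (2.11) and test them with compactly supported functions of $p$. This turns (2.11) into a system of linear equations for $(X,Y)\in W\oplus W$, with coefficients entire in $\xi$. Let $Z\subset\mathbb C^4$ be the set where the system has a non-zero solution. It is analytic, being the common zero set of the maximal minors.

Near a real point outside $Z$, finitely many of the equations form a smooth invertible matrix. So $\kappa_{ij}$ vanishes there. It remains to show that $Z$ is discrete.

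If it is not, $Z$ contains a holomorphic disc $\xi(s)$ with $\dot\xi(s)\neq0$. Shrink the disc to one on which the rank of the system is constant. Cramer's rule then gives a holomorphic solution $(X(s),Y(s))$ which is nowhere zero. By (2.11), $Y(s)\ne0$.

Choose $s_0$ where $\deg Y(s)$ takes its maximum $d$. The elements of $W$ of degree at most $d$ form a subspace, so all derivatives $Y^{(k)}(s_0)$ have degree at most $d$. Differentiating (2.11) $n$ times at $s_0$ gives
$$e^{-ip\xi(s_0)}\,\hat X^{(n)}(s_0)=\hat Y_n,\qquad Y_n=\big(\dot\xi^\mu(s_0)\partial_\mu\big)^nY(s_0)+\sum_{k\le n}S_{nk}(\partial)\,Y^{(k)}(s_0),$$
with $\deg S_{nk}<n$.

Thus $\deg Y_n=n+d$, and the $Y_n$ are linearly independent. But their Fourier transforms all lie in the finite dimensional space $e^{-ip\xi(s_0)}\hat W$. This is a contradiction. ∎

*Proof of Theorem 2.* The implications 1 ⇒ 2 and 4 ⇒ 3 are trivial, and 3 ⇒ 1 is Theorem 1.

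2 ⇒ 3. Take $R$ and $Z$ from Lemma 3. The set $Z\cap V$ has finitely many points with $|\xi^0|\le1$. Choose a charge function whose time support lies in $(0,1)$ and avoids their times. Then (2.3) gives
$$t^{abc}R(\partial)G^{c\mu}=R(\partial)\,\delta^aG^{b\mu}=0.$$
Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, it follows that $R(\partial)G^{c\mu}=0$.

3 ⇒ 4. By (2.3) and (2.10), the fields $t^{abc}G^{c\mu}$, and hence all the $G^{c\mu}$, are linear combinations of the $C_{ij\beta}$. By Lemma 2, a product of transport operators maps them to central fields. These vanish by Remark 1. ∎

In the temporal gauge the Gauss operator transforms as an adjoint field under the transformations it generates. This property determines it completely, even if a Schwinger term is allowed.

**Proposition 1.** *Let $\mathfrak g$ be semisimple, let $G^{a\mu}\neq0$, and suppose that*
$$i[G^{a\mu}(x),G^{b\nu}(y)]=K^\mu(x-y)\,t^{abc}G^{c\nu}(y)+\text{c-number},\tag{2.12}$$
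*with $K^\mu$ tempered. Then there is $n=(1,\mathbf v)$, $|\mathbf v|\le1$, such that*
$$G^{a\mu}=n^\mu G^{a0},\qquad n^\mu\partial_\mu G^{a0}=0,\qquad K^\mu=n^\mu\,\delta(\boldsymbol\xi-\mathbf v\xi^0).$$

*Proof.* By Remark 1, the c-number may be dropped from each of the following linear consequences of (2.12). Locality, conservation and (2.3) give $\operatorname{supp}K\subset V$, $\partial_\mu K^\mu=0$ and $K^0(h)=1$. Antisymmetry gives
$$K^\mu(\xi)\,G^{c\nu}(y)=K^\nu(-\xi)\,G^{c\mu}(y+\xi).\tag{2.13}$$

Take $p$ in the support of the Fourier transform of $G^c$. The linear system
$$K^\mu(\xi)\,l^\nu=K^\nu(-\xi)\,e^{ip\xi}\,l^\mu$$
has a solution $l\in\mathbb C^4\setminus\{0\}$. Otherwise four of its equations, smeared in $\xi$, would form an invertible matrix near $p$, and $\hat G^c$ would vanish there.

Fixing $\nu$ with $l^\nu\ne0$ shows that the four $K^\mu$ are proportional. So $K^\mu=n^\mu K^0$ with $n^0=1$. The cases $(0,\nu)$ and $(0,0)$ of (2.13) then give $G^{c\nu}=n^\nu G^{c0}$, and conservation gives the transport equation.

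Since $n^\mu\partial_\mu K^0=0$ and $K^0\ne0$, Lemma 1 shows that $n^\mu z_\mu$ is causal. It also gives $K^0=Q(\nabla)\delta(\boldsymbol\xi-\mathbf v\xi^0)$, where $Q(0)=1$.

Integrating the $(0,0)$ case of (2.13) against $h$ yields $G^{c0}=Q(\nabla)G^{c0}$. The $G^{c0}$ are not all central, so their characteristic polynomial is $n^\mu z_\mu$. It must divide $Q-1$, which does not depend on $z_0$. Hence $Q=1$. ∎

These are the temporal gauge in some Lorentz frame ($|\mathbf v|<1$) and the light-cone gauge ($|\mathbf v|=1$). Locality excludes spacelike axial gauges.

### d) *Relativistic field algebras*

We consider two further properties separately.

*Lorentz covariance:* the connected Lorentz group acts on $D$, preserves the form and $\mathcal F$, and transforms $G^{a\mu}$ as a vector field.

*Spectral condition:* $D$ is spanned by smeared products of fields applied to a vector $\Psi_0$. The corresponding Wightman functions are translation invariant and obey the relativistic spectral condition [12].

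**Theorem 3.** *Assume Lorentz covariance or the spectral condition.*

1. *Under the hypothesis of Theorem 1, $[G^{a\mu}(x),G^{b\nu}(y)]$ is central. All the transformations $\delta_f$ therefore commute.*
2. *Suppose the components of the Gauss operator along $[\mathfrak g,\mathfrak g]$ act pointwise on each other, or obey a common non-trivial linear equation with constant coefficients. Then they vanish, and $[\mathfrak g,\mathfrak g]$ acts trivially on $\mathcal F$.*

*Proof.* 1. We show that the product of transport polynomials in Lemma 2 is empty.

This product generates the ideal of those $R$ for which $R(\partial_x+\partial_y)[G_i(x),G_j(y)]$ is central for all $i,j$. Under Lorentz covariance the ideal is invariant. The connected Lorentz group then fixes each of the finitely many directions $(1,\mathbf v_j)$. It fixes no direction, so there are none.

Now assume the spectral condition. Let $C$ be a linear combination of derivatives of the $C_{ij\beta}$, and suppose $(\partial_0+\mathbf v\cdot\nabla-i\omega)C$ is central. It suffices to show that $C$ is central, since the transport factors can then be removed one at a time.

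Let $\Phi,\Psi$ be obtained from $\Psi_0$ with test functions whose Fourier transforms have compact support. By the spectral condition there is $M$ such that $C(g)\Psi=0$ and $C(g)^*\Phi=0$ whenever $\hat g$ is supported in
$$U=\{p:\ |\mathbf p|>|p_0|+M\}.$$
So, for $F\in\mathcal F$, the Fourier transform of $w(x)=\langle\Phi,[C(x),F]\Psi\rangle$ vanishes on $U$.

The transport equation gives $w(x)=e^{i\omega x^0}w_0(\mathbf x-\mathbf vx^0)$. By locality $w_0$ has compact support. Thus $\hat w$ is proportional to $\delta(p_0+\mathbf v\cdot\mathbf p-\omega)\,\hat w_0(\mathbf p)$, with $\hat w_0$ entire.

The hyperplane $p_0+\mathbf v\cdot\mathbf p=\omega$ meets $U$ in a non-empty relatively open set: take $\mathbf p$ large and orthogonal to $\mathbf v$. Hence $w=0$. By continuity in the test functions this extends to all $\Phi,\Psi\in D$.

2. Apply Theorem 2 and part 1 to the semisimple algebra $[\mathfrak g,\mathfrak g]$. The fields $t^{abc}G^{c\mu}=\delta^aG^{b\mu}$ are central, and they vanish by Remark 1. ∎

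**Remark 3.** The two cases of [2] are the simplest members of the only two families allowed by their symmetries. Write $P=P_1P_2$, where $P_1$ collects the irreducible factors vanishing at $z=0$, and $P_2=1+z_\nu S^\nu(z)$. By conservation,
$$P_2(\partial)G^{a\mu}=J^{a\mu}-\partial_\nu\big(F^{a\,\nu\mu}-S^\nu(\partial)G^{a\mu}+S^\mu(\partial)G^{a\nu}\big).$$
So a change of field strength which is invisible on LGL states replaces $P$ by $P_1$.

For semisimple $\mathfrak g$ and a rotation covariant Gauss operator, all $\mathbf v_j$ vanish, and $P_1(\partial)=\partial_0^{\,n}$. Under Lorentz covariance $P$ is invariant, because the connected Lorentz group has no non-trivial characters. It is then a polynomial in $z^2$, and $P_1(\partial)=\Box^n$.

One may still ask whether a covariant non-abelian theory has local gauge symmetries with some other generator, or with no generator in $\mathcal F$. Determinism excludes this.

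Let $\mathfrak g$ be simple. Let the global group and the connected Poincaré group act on $\mathcal F$ by commuting automorphisms, the first preserving the local algebras and the second moving them geometrically. Let $\psi$ be a multiplet covariant under both, with $\delta^a\psi=T^a\psi$ not all zero.

A derivation $\tau$ of $\mathcal F$ is a *local gauge derivation*, with gauge function $\Lambda\in C^\infty(\mathbb R^4,\mathfrak g)$, if:

- it maps each $\mathcal F(\mathcal O)$ into itself;
- it vanishes on $\mathcal F(\mathcal O)$ whenever $\Lambda$ vanishes on $\mathcal O$;
- $\tau\psi(y)=\Lambda^a(y)T^a\psi(y)$.

A Lie algebra $\mathfrak D$ of derivations is *deterministic* if it is stable under conjugation by both groups, and only its zero element vanishes on the algebra of an open time slab. The inner derivations are deterministic when the time-slice axiom holds. So are the continuous derivations, for an invariant topology in which the slab algebras are dense.

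**Theorem 4.** *A deterministic $\mathfrak D$ contains no local gauge derivation whose gauge function is non-zero and supported in $B+V$ with $B$ compact.*

*Proof.* First, $\Lambda^aT^a\psi=0$ implies $\Lambda=0$. In fact, the same equation holds for every $\operatorname{Ad}_\gamma\Lambda$, with $\gamma$ in the global group. Near a point where $\Lambda\ne0$, finitely many of these functions form a basis of $\mathfrak g$. So all $T^a\psi$ would vanish there, and by translations everywhere.

Suppose $\tau\in\mathfrak D$ has such a gauge function $\Lambda\ne0$. By determinism, $\Lambda$ vanishes on no slab. So there are points $s_k$ with $\Lambda(s_k)\neq0$, $s_k^0\to\infty$ and $s_k/s_k^0\to n\in V_+\setminus\{0\}$.

Choose a Lorentz transformation $L$ with $Ln$ not proportional to $n$. By the reversed Cauchy–Schwarz inequality, $n-Ln$ is spacelike. Put $a_k=s_k-Ls_k$. In a frame where $n-Ln$ is purely spatial, $|\mathbf a_k|-|a_k^0|\to\infty$.

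The Poincaré transformation $\pi_k(x)=Lx+a_k$ fixes $s_k$. For large $k$, the sets $B+V$ and $\pi_k(B+V)$ are disjoint within the slab $|x^0|<1$ of that frame.

Conjugate $\tau$ by $\pi_k$ and by a global transformation. This gives $\tau'\in\mathfrak D$ with gauge function $\Lambda'=\operatorname{Ad}_\gamma\Lambda\circ\pi_k^{-1}$, for arbitrary $\gamma$. The slab is covered by two open sets, on each of which one of $\Lambda,\Lambda'$ vanishes. The commutator $[\tau,\tau']$ vanishes on the algebras of both. By a partition of unity it vanishes on the algebra of the slab, and so it is zero.

Applying it to $\psi$ gives $[\Lambda,\Lambda']=0$. At $s_k$ this reads $[\Lambda(s_k),\operatorname{Ad}_\gamma\Lambda(s_k)]=0$ for all $\gamma$. Since $\mathfrak g$ is simple, $\Lambda(s_k)=0$, a contradiction. ∎

### e) *Examples*

The following models show that the hypotheses are consistent and that semisimplicity is needed in Theorem 2. In each we take $F^{a\,\nu\mu}=0$, and all vacuum correlation functions of the Gauss operator vanish. We do not claim that they contain charged LGL states.

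*Transport.* Let $b(\mathbf x)$ be the annihilation operators on the Fock space over $L^2(\mathbb R^3)\otimes\mathbb C^N$, where $\mathbb C^N$ carries hermitian generators $\sigma^a$ of $\mathfrak g$. With $n=(1,\mathbf v)$ and $|\mathbf v|\le1$, put
$$\psi(x)=b(\mathbf x-\mathbf vx^0),\qquad G^{a\mu}(x)=n^\mu\,(b^*\sigma^ab)(\mathbf x-\mathbf vx^0).$$
This realizes Proposition 1. Tensor products of such models, with the Gauss operators added, realize (2.9) with any finite set of velocities.

*Abelian groups.* Let $K^\mu$ be any real, conserved, tempered distribution supported in $V$, with $K^0(h)=1$. Start from the Wightman functions of a free charged scalar field $\psi$. Define each insertion of $G^\mu(x)$ to multiply them by
$$\tfrac12\sum_k\epsilon_k\,q_k\,K^\mu(x-y_k).$$
Here $y_k$ are the arguments of the scalar fields and $q_k=\pm1$ for $\psi,\psi^*$. The sign $\epsilon_k$ is $+1$ if the field stands to the right of $G^\mu(x)$, and $-1$ otherwise.

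These functions are hermitian and tempered. The reconstructed fields obey
$$[G^\mu(x),G^\nu(y)]=0,\qquad [G^\mu(x),\psi(y)]=K^\mu(x-y)\psi(y).$$
So every such kernel occurs.

For instance, take $P=z_0^2-c^2\mathbf z^2$ with $0<c<1$, and $K=(\partial_0E_P,-c^2\nabla E_P)$. This case is covered by Theorem 1 and is of neither type treated in [2].

Alternatively, average $n^\mu\delta(\boldsymbol\xi-\mathbf v\xi^0)$ over $\mathbf v$ with a smooth probability density in the unit ball. The support of $\hat K^0$ then has interior points. The Gauss operator acts pointwise but obeys no common linear equation.

*Covariant non-abelian algebras.* Take two free massive complex scalar multiplets with the same mass and representation, one commuting and one anticommuting. Let $G^{a\mu}$ be the total Noether current. Its connected functions are single loops, which cancel between the two multiplets.

The algebra is local and Poincaré covariant, and it satisfies the spectral condition and the time-slice axiom. For simple $\mathfrak g$ acting non-trivially, Theorems 3 and 4 apply. The Gauss operator is non-zero, but no element of $\mathcal F$ generates a local gauge derivation with non-zero gauge function.

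## 3 Conclusion

The mechanism proposed in [2] works for every Gauss operator that obeys a non-trivial linear equation with constant coefficients. Locality makes the characteristic polynomial of such an operator causal, and yields the pointwise transformation law of all fields.

For semisimple groups this is exactly the range of the mechanism. The Gauss operator generates transformations with c-number gauge functions if and only if it satisfies the transport equation (2.9). Such a field algebra, if it carries non-trivial charges, can be neither Lorentz covariant nor compatible with the relativistic spectral condition.

The general thesis of [2] therefore needs a restriction. A deterministic, Poincaré covariant realization of non-abelian LGL states, such as BRST quantization is expected to provide [6], has no non-abelian local gauge symmetry with spatially localized c-number parameters. The existence of interacting realizations of either kind is a separate problem, which we have not addressed.
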